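\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dB}{\dim_B}

\begin{document}

\begin{frontmatter}
\title{The dimension of attractors in Banach spaces by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carvalho--Langa--Robinson bound on the
upper box-counting dimension of a compact negatively invariant set in
a Banach space. Instead of refining a cover of the set, we follow a
single ball that contains many orbits. The only geometry required is
the ratio of the volumes of two concentric balls. The argument treats
real and complex spaces together, and lowers the factor
$\log((n+1)D/\lambda)$ in the bound to $\log(1+D/\lambda)$.
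\end{abstract}
\end{frontmatter}

\section{Introduction}

The attractors of dissipative evolution equations often have finite
dimension even though the phase space does not (see Temam, 1988, and
Zelik, 2022). An abstract explanation was found by Mallet-Paret (1976)
in Hilbert spaces and by Ma\~n\'e (1981) in Banach spaces: a compact
set $K$ with $f(K)\supseteq K$ is finite-dimensional when $f$ is $C^1$
and its derivatives on $K$ are compact perturbations of contractions.

Carvalho, Langa, \& Robinson (2010), referred to below as CLR,
simplified Ma\~n\'e's argument and improved his explicit estimate.
They cover balls in finite-dimensional subspaces by transferring a
grid from $\ell^\infty$. The transfer is controlled by the
Banach--Mazur distance, which they bound using real and complex
Auerbach bases. Carvalho, Cunha, Langa, \& Robinson (2022) later gave
a simple proof of Ma\~n\'e's finiteness statement. Under related
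squeezing hypotheses, Hu \& Caraballo (2023) obtain explicit bounds
from Ma\~n\'e's covering lemma, and Czaja \& Sonner (2025) from
packing estimates in Euclidean space. Our subject is the full
quantitative theorem of CLR (Theorem 2.5 in the arXiv version of their
paper).

Throughout, $X$ is a Banach space with closed unit ball $B$, and
$B_V=B\cap V$ for a subspace $V$. We put $\alpha=1$ if $X$ is real and
$\alpha=2$ if $X$ is complex. A ball of radius $r$ is a set $c+rB$
with arbitrary centre $c\in X$, and $N(A,r)$ is the least number of
such balls that cover $A$. The upper box-counting dimension of a
compact set $K$ (always taken to be non-empty) is
\[
\dB(K)=\limsup_{\epsilon\to0}\frac{\log N(K,\epsilon)}{-\log\epsilon}.
\]
A set is \emph{$r$-separated} if its points are more than $r$ apart.
If every finite $r$-separated subset of $A$ has at most $P$ points
then $N(A,r)\le P$, since the balls of radius $r$ about a largest such
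subset cover $A$.

The usual way to bound $\dB(K)$ is to cover the image of each small
ball by $M$ smaller ones. Our starting point is that less is needed:
it is enough for \emph{one} smaller ball to catch a fraction $1/M$ of
any given finite collection of image points.

\begin{lemma}\label{oneball}
Let $K\subset X$ be compact and let $f:K\to X$ satisfy
$f(K)\supseteq K$. Let $0<\theta<1$, $M\ge1$ and $r_0>0$. Suppose that
whenever $m$ points of $K$ lie in a ball of radius $r\le r_0$, at
least $m/M$ of them are mapped by $f$ into a single ball of radius
$\theta r$. Then
\[
\dB(K)\le\frac{\log M}{-\log\theta}.
\]
\end{lemma}

\begin{proof}
Put $r_k=\theta^kr_0$ and $N_0=N(K,r_0)$, and let $S\subset K$ be
finite and $2r_k$-separated. Since $f(K)\supseteq K$, for each
$s\in S$ we can choose an orbit $x_0,\dots,x_k$ in $K$ with
$x_{j+1}=f(x_j)$ and $x_k=s$. These orbits end at different points, so
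they are at different points at each time $j$.

At least $|S|/N_0$ of the orbits start in one ball of radius $r_0$. By
the hypothesis and induction, at least $|S|/(N_0M^j)$ of them lie in
one ball of radius $r_j$ at time $j$. But a ball of radius $r_k$
contains at most one point of $S$. Hence $|S|\le N_0M^k$, and so
$N(K,2r_k)\le N_0M^k$. For $2r_k\le\epsilon<2r_{k-1}<1$ this gives
\[
\frac{\log N(K,\epsilon)}{-\log\epsilon}
\le\frac{\log N_0+k\log M}{-\log(2r_0)-(k-1)\log\theta},
\]
and we let $k\to\infty$.
\end{proof}

A ball that catches many points can be found by choosing its centre at
random, which requires no coordinates and no information about the
norm. In Section~\ref{main} we do this and prove the theorem. In
Section~\ref{coro} we obtain the two abstract corollaries in CLR from
the same argument.

\section{Averaging in Banach spaces}\label{main}

\subsection{Balls in finite-dimensional subspaces}

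The next lemma is a classical averaging device. It underlies the
Elias--Bassalygo bound in coding theory (Bassalygo, 1965), and it is a
dual form of the volume bound for weighted covering numbers
(Artstein-Avidan \& Slomka, 2015).

\begin{lemma}\label{average}
Let $V$ be a subspace of $X$ with $\dim V\le n<\infty$, and let
$D\ge0$ and $\rho>0$. Given $v_1,\dots,v_m\in DB_V$, not necessarily
distinct, there is a $v\in V$ such that $\|v-v_i\|\le\rho$ for at
least $m(1+D/\rho)^{-\alpha n}$ indices $i$.
\end{lemma}

\begin{proof}
We may assume that $V\ne\{0\}$. Each set $v_i+\rho B_V$ lies in
$(D+\rho)B_V$ and occupies a fraction $(1+D/\rho)^{-\alpha\dim V}$ of
its Lebesgue measure in $V$. So a point of $(D+\rho)B_V$ belongs on
average to at least $m(1+D/\rho)^{-\alpha n}$ of these $m$ sets, and
some point belongs to at least the average number.
\end{proof}

\subsection{Finite-dimensional approximation of $TB$}

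We use the notation of CLR. The class $\mathscr L_\lambda(X)$ consists
of the operators $L+C$ on $X$, where $L$ and $C$ are linear,
$\|L\|<\lambda$, and $C$ is compact. For a bounded operator $T$, let
$\nu_\lambda(T)$ be the least dimension of a subspace $Z$ for which
\[
\dist(TB,TB_Z):=\sup_{u\in B}\,\inf_{z\in B_Z}\|T(u-z)\|<\lambda.
\]
We allow $Z=\{0\}$, so $\nu_\lambda(T)=0$ exactly when
$\|T\|<\lambda$. The following is Lemma~2.4 of CLR, with a direct
proof.

\begin{lemma}\label{finite}
If $T\in\mathscr L_{\lambda/2}(X)$ then $\nu_\lambda(T)<\infty$.
\end{lemma}

\begin{proof}
Let $T=L+C$ with $C$ compact, and let $0<\epsilon<\lambda-2\|L\|$.
Since $CB$ is totally bounded, there is a finite set $F\subset B$ such
that each $u\in B$ has a $z\in F$ with $\|C(u-z)\|\le\epsilon$. Then
$\|T(u-z)\|\le2\|L\|+\epsilon<\lambda$, so we can take $Z$ to be the
span of $F$.
\end{proof}

\subsection{Estimates on $K$}

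\begin{theorem}[after Ma\~n\'e, 1981, and CLR]\label{theorem}
Let $U\subset X$ be open, $f:U\to X$ continuously differentiable, and
$K\subset U$ compact. Let $0<\lambda<\frac12$, suppose that
$Df(x)\in\mathscr L_{\lambda/2}(X)$ for every $x\in K$, and set
\[
n=\sup_{x\in K}\nu_\lambda(Df(x)),\qquad D=\sup_{x\in K}\|Df(x)\|.
\]
\begin{enumerate}
\item[\rm(i)] Both $n$ and $D$ are finite.
\item[\rm(ii)] If $f(K)\supseteq K$ then
\begin{equation}\label{bound}
\dB(K)\le\alpha n\,\frac{\log(1+D/\lambda)}{-\log(2\lambda)}
\le\alpha n\,\frac{\log((n+1)D/\lambda)}{-\log(2\lambda)}.
\end{equation}
\item[\rm(iii)] For every $x\in K$,
$N(Df(x)B,2\lambda)\le[(n+1)D/\lambda]^{\alpha n}$.
\end{enumerate}
When $n=0$ the bounds in {\rm(ii)} and {\rm(iii)} are read as $0$ and
$1$ respectively.
\end{theorem}

The theorem of CLR consists of (i), (iii), and the larger bound in
(\ref{bound}); negative invariance is implicit in their statement.
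They deduce the dimension bound from (iii). Here (iii) is a
by-product, and plays no part in the proof of (ii).

\begin{proof}
(i) $D$ is finite because $Df$ is continuous. Given $x\in K$, write
$T=Df(x)$. By Lemma~\ref{finite} we can choose a subspace $Z$ of
finite dimension $\nu_\lambda(T)$, and then $\eta>0$, such that
$\dist(TB,TB_Z)<\lambda-2\eta$. Set
\[
V_x=TZ,\qquad W_x=\{y\in U:\ \|Df(y)-T\|<\eta\}.
\]
Since $TB_Z\subseteq DB_{V_x}$, we have
\begin{equation}\label{linear}
TB\subseteq DB_{V_x}+(\lambda-2\eta)B.
\end{equation}
Replacing $T$ by $Df(y)$ with $y\in W_x$ increases $\dist(TB,TB_Z)$ by
at most $2\eta$, so $\nu_\lambda(Df(y))\le\dim Z$ on $W_x$. Finitely
many of the open sets $W_x$ cover $K$, and therefore $n<\infty$. Note
that $\dim V_x\le n$ for all $x\in K$.

\medskip
(ii) By the Lebesgue number lemma for this cover, there is an $r_0>0$
such that each ball $y+2r_0B$ with $y\in K$ lies in some $W_x$. Thus
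any ball $c+rB$ that meets $K$ and has $r\le r_0$ lies in some $W_x$.
With $T$ and $\eta$ as chosen for that $x$, the mean value inequality
for $f-T$ on this ball gives $\|f(c+ru)-f(c)-rTu\|\le\eta r$ for all
$u\in B$. So by (\ref{linear}),
\begin{equation}\label{nonlinear}
f(c+rB)\subseteq f(c)+r\,(DB_{V_x}+\lambda B).
\end{equation}
Given points $y_1,\dots,y_m\in c+rB$, we can therefore choose
$v_i\in DB_{V_x}$ with $\|f(y_i)-f(c)-rv_i\|\le\lambda r$. Put
$M=(1+D/\lambda)^{\alpha n}$. Lemma~\ref{average} provides a $v$ with
$\|v-v_i\|\le\lambda$ for at least $m/M$ indices $i$, and for each of
these $f(y_i)$ is within $2\lambda r$ of $f(c)+rv$. Now
Lemma~\ref{oneball} with $\theta=2\lambda$ gives the first inequality
in (\ref{bound}). The second holds because $n\ge1$ forces
$D\ge\lambda$.

\medskip
(iii) Put $t=D/\lambda$. The asserted bound is at least $1$, again
because $n\ge1$ forces $t\ge1$. If $t<2$ then one ball suffices, so we
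assume that $t\ge2$, and hence that $n\ge1$. By (\ref{linear}) it is
enough to show that $N(DB_{V_x},\lambda)\le[(n+1)t]^{\alpha n}$.

A $\lambda$-separated subset of $DB_{V_x}$ has at most one point in
any ball of radius $\lambda/2$. So Lemma~\ref{average} with
$\rho=\lambda/2$ gives
\begin{equation}\label{packing}
N(DB_{V_x},\lambda)\le(1+2t)^{\alpha n},
\end{equation}
which suffices if $n\ge2$. If $n=1$ then $V_x$ is either $\{0\}$ or
isometric to Euclidean $\mathbb R^\alpha$. In the latter case, cut
$[-D,D]^\alpha$ into $k^\alpha\le(2t)^\alpha$ equal cubes, where
$k=\lfloor2t\rfloor\ge2t-1\ge\sqrt2\,t$. Each cube lies in a ball of
radius $\sqrt\alpha\,D/k\le\lambda$.
\end{proof}

The covers obtained in (iii) have radius strictly less than
$2\lambda$, so the theorem also holds if open balls are used
throughout.

\section{Corollaries}\label{coro}

In this section $U\subset X$ is open, $f:U\to X$ is continuously
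differentiable, and $K\subset U$ is compact with $f(K)\supseteq K$.

\subsection{Compact perturbations of arbitrary contractions}

The finiteness statement needs only Lemma~\ref{oneball}. CLR, who
refer to Hale, Magalh\~aes, \& Oliva (2002) for it, deduce it by
applying their theorem to a high iterate of $f$; see also Carvalho et
al.\ (2022). We work with $f$ itself.

\begin{corollary}
If $Df(x)\in\mathscr L_1(X)$ for every $x\in K$ then $\dB(K)<\infty$.
\end{corollary}

\begin{proof}
For $x\in K$ write $Df(x)=L+C$ with $C$ compact and $\|L\|<1$. Choose
$\eta>0$ with $\theta_x:=\|L\|+2\eta<1$, and a finite set $F_x$ with
$CB\subseteq F_x+\eta B$. Define $W_x$ as before, using this $\eta$.
If $c+rB\subseteq W_x$ then the mean value inequality gives
\[
f(c+rB)\subseteq f(c)+rF_x+\theta_xrB.
\]
Cover $K$ by finitely many $W_x$, choose $r_0$ for this cover as
before, and let $\theta$ and $M$ be the largest of the corresponding
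$\theta_x$ and $|F_x|$. The hypothesis of Lemma~\ref{oneball} then
holds by the pigeonhole principle.
\end{proof}

\subsection{Derivatives of bounded rank}

\begin{corollary}
If $Df(x)$ has rank at most $\nu<\infty$ for every $x\in K$ then
$\dB(K)\le\alpha\nu$.
\end{corollary}

\begin{proof}
Fix $0<\lambda<\frac12$ and put $D=\sup_{x\in K}\|Df(x)\|$. Let $V_x$
be the range of $Df(x)$, and define $W_x$ using $\eta=\lambda$. Since
$Df(x)B\subseteq DB_{V_x}$, the inclusion (\ref{nonlinear}) holds for
every ball contained in $W_x$. The argument for part (ii) of the
theorem gives
$\dB(K)\le\alpha\nu\log(1+D/\lambda)/(-\log(2\lambda))$. Now let
$\lambda\to0$.
\end{proof}

\section{Conclusion}

The dimension bound follows from one open cover of $K$, the mean value
inequality, and an average over a ball. Auerbach bases, the
Banach--Mazur distance, and the transfer of grids from $\ell^\infty$
are not needed. The strict inequality in the definition of
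$\nu_\lambda$ absorbs the linearisation error, and the centres of the
balls never have to be moved into $K$. For fixed $D$ and $\lambda$ the
resulting bound grows like $n$, where that of CLR grows like
$n\log n$.

One could instead insert the textbook packing estimate (\ref{packing})
(see Pisier, 1989) into the usual iteration of covers. This gives
$1+2D/\lambda$ in place of $1+D/\lambda$, and needs the separate cases
in (iii) to recover the bound of CLR when $n=1$. Lemma~\ref{oneball}
avoids both the loss and the cases, because it passes from separated
sets to covers only once, at the end of the orbit. The constant of
Lemma~\ref{average} is in fact unavailable for covers: by Kershner
(1939), the number of unit discs needed to cover a disc of radius $t$
is asymptotic to $(2\pi/\sqrt{27})\,t^2$, which exceeds $(1+t)^2$ for
large $t$.

\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
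\setlength{\parskip}{4pt}

Artstein-Avidan, S., \& Slomka, B.A. (2015). On weighted covering
numbers and the Levi--Hadwiger conjecture. \emph{Israel J. Math.} 209,
125--155. arXiv:1310.7892.

Bassalygo, L.A. (1965). New upper bounds for error correcting codes.
\emph{Problemy Peredachi Informatsii} 1(4), 41--44.

Carvalho, A.N., Cunha, A.C., Langa, J.A., \& Robinson, J.C. (2022).
Finite-dimensional negatively invariant subsets of Banach spaces.
\emph{J. Math. Anal. Appl.} 509, 125945.

Carvalho, A.N., Langa, J.A., \& Robinson, J.C. (2010).
Finite-dimensional global attractors in Banach spaces.
\emph{J. Differential Equations} 249, 3099--3109. arXiv:1007.4567.

Czaja, R., \& Sonner, S. (2025). A panoramic view of exponential
attractors. arXiv:2506.10388.

Hale, J.K., Magalh\~aes, L.T., \& Oliva, W.M. (2002). \emph{Dynamics
in Infinite Dimensions}, 2nd edition. Springer.

Hu, W., \& Caraballo, T. (2023). Hausdorff and fractal dimensions of
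attractors for functional differential equations in Banach spaces.
arXiv:2303.04094.

Kershner, R. (1939). The number of circles covering a set.
\emph{Amer. J. Math.} 61, 665--671.

Mallet-Paret, J. (1976). Negatively invariant sets of compact maps and
an extension of a theorem of Cartwright. \emph{J. Differential
Equations} 22, 331--348.

Ma\~n\'e, R. (1981). On the dimension of the compact invariant sets of
certain non-linear maps. \emph{Lecture Notes in Math.} 898, 230--242.
Springer.

Pisier, G. (1989). \emph{The Volume of Convex Bodies and Banach Space
Geometry}. Cambridge University Press.

Temam, R. (1988). \emph{Infinite-Dimensional Dynamical Systems in
Mechanics and Physics}. Springer.

Zelik, S. (2022). Attractors. Then and now. arXiv:2208.12101.

\endgroup

\end{document}
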